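\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semilinear Heat Equations with Dirichlet White Noise]{Semilinear Heat Equations Subject to White Noise Dirichlet Boundary Conditions in Weighted Spaces: The Critical Exponent}
\author{Claude}
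\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_tu-\Delta u+f(u)=0$ on a smooth bounded domain in $\R^d$ with space-time white noise as Dirichlet datum, for odd $f$ that are convex on $[0,\infty)$. We prove that the noise survives the removal of a regularization if and only if $\int_1^\infty f(r)r^{-1-q_*}\,dr<\infty$, where $q_*=\frac{d+5}{d+1}$. Otherwise the solutions converge to the deterministic solution with zero boundary values. This settles in particular the scaling critical case, which for $d=1$ is the Allen--Cahn equation. For all subcritical powers in dimensions $d\le3$ we obtain a limit that is independent of the regularization, and we determine the weighted maximal regularity spaces to which it belongs.
\end{abstract}

\maketitle

\section{Introduction}

Powers of the distance to the boundary, used as weights, allow one to solve parabolic problems whose boundary data are too rough for the unweighted theory. Lindemulder \cite{Lin} showed that the boundary values of the maximal regularity space over $F^s_{p,r}(\dom,w_\gamma)$, with $w_\gamma=\mathrm{dist}(\,\cdot\,,\partial\dom)^\gamma$, depend on $s$ and $\gamma$ only through
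\begin{equation}\label{eq:delta}
\delta=\frac s2+1-\frac{1+\gamma}{2p}\in(0,1);
\end{equation}
see \cite{LV} for the scale $L_p(\dom,w_\gamma)$. Smoothness can therefore be exchanged for weight, and a rough datum produces a solution that is regular inside with a controlled blow-up at the boundary. Here we study a nonlinear problem in which $\delta$ is negative.

Let $\dom\subset\R^d$, $d\ge1$, be a bounded $C^\infty$-domain and let $J=(0,T)$ with $T<\infty$. Consider
\begin{equation}\label{eq:problem}
\left\{\begin{array}{rll}
\partial_tu-\Delta u+f(u)&=0&\quad\text{on}\quad Q:=J\times\dom,\\
u&=\xi&\quad\text{on}\quad \Sigma:=J\times\partial\dom,\\
u(0)&=u_0&\quad\text{on}\quad\dom,
\end{array}\right.
\end{equation}
where $\xi$ is white noise on $\Sigma$. For $d=1$ this means that the two boundary values are derivatives of independent Brownian motions. Throughout the paper
\[
\rho:=\mathrm{dist}(\,\cdot\,,\partial\dom),\qquad a:=\frac{d+1}{2},\qquad q_*:=1+\frac2a=\frac{d+5}{d+1}.
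\]

The study of such problems goes back to Da Prato and Zabczyk \cite{DZ}, who found that already the linear equation has no $L_2$-valued solution. Al\`os and Bonaccorsi \cite{AB} introduced weighted spaces to overcome this. The linear theory is by now well developed \cite{BGPR,GP,MRT}, and Lipschitz perturbations are treated in \cite{AB,GP}. For the two-dimensional Navier--Stokes equations, Agresti, Blessing and Luongo \cite{ABL} allow fractional Dirichlet noise of Hurst parameter above $\frac34$. As they point out, for white noise only a restricted class of nonlinearities has been accessible. To our knowledge it has remained open, even for $d=1$, which superlinear $f$ are admissible in \eqref{eq:problem}, and what happens for the others.

The obstacle is easy to describe. Let $\cG$ and $\cP$ be the Green and Poisson operators of the heat equation. The linear solution $\cP\xi$ has size $\rho^{-a}$, whereas $\cG$ accepts a blow-up $\rho^{-\beta}$ only for $\beta<2$. So $\cG(|\cP\xi|^q)$ has finite expectation only if $q<\frac4{d+1}$. This means $q<2$ for $d=1$, and it excludes every $q\ge1$ for $d\ge3$. We therefore read the nonlinear term as an improper integral. A random element $u$ of $C(Q)$ is called a \emph{mild solution} of \eqref{eq:problem} if, for every $z=(t,x)\in Q$,
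\begin{equation}\label{eq:mild}
u(z)=e^{t\Delta}u_0(x)+\cP\xi(z)-\lim_{\ell\downarrow0}\cG\big(\one_{\{\rho\ge\ell\}}f(u)\big)(z)\qquad\text{in }L_2(\Omega).
\end{equation}

Let $u_\eps$ be the solution of \eqref{eq:problem} with $\xi$ replaced by a regularization $\xi_\eps$ at scale $\eps$ (see Section~\ref{subsec:assump}). Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition on $f$ for the noise to survive as $\eps\to0$. For powers it reads as follows.

\begin{thm}\label{thm:intro}
Let $f(u)=|u|^{q-1}u-\lambda u$ with $q>1$ and $\lambda\ge0$. Let $u_0\in L_\infty(\dom)$, $p\in[1,\infty)$ and $\gamma>ap-1$.
\begin{enumerate}[(i)]
\item If $q\ge q_*$, then $u_\eps$ converges in $L_p(\Omega\times J;L_p(\dom,w_\gamma))$ to the deterministic solution with initial value $u_0$ and zero boundary values.
\item If $q<q_*$, then the laws of $(u_\eps,\xi)$ are tight and every limit point is a mild solution of \eqref{eq:problem}.
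\item If $q<q_*$ and $d\le3$, then $u_\eps$ converges in $L_p(\Omega\times J;L_p(\dom,w_\gamma))$ to a mild solution that does not depend on the regularization.
\end{enumerate}
\end{thm}

Note that $q_*=3,\frac73,2$ for $d=1,2,3$. In particular, the Allen--Cahn equation does not feel Dirichlet white noise in any dimension. For $d=1$ this is a scaling critical statement, and it holds without any smallness of the noise or of the coupling. For $d\ge4$ and $q<q_*$ we do not prove that the limit point is unique.

In terms of \eqref{eq:delta} with $s=0$, the solution has the following regularity (see Corollary~\ref{cor:smoothing}).

\begin{cor}
Let $q<q_*$, $u_0=0$, $p\in(1,\infty)$ and $\gamma>-1$. A limit $u$ from Theorem~\ref{thm:intro} belongs to
\[
L_p\big(\Omega;W^1_p(J;L_p(\dom,w_\gamma))\cap L_p(J;W^2_p(\dom,w_\gamma))\big)
\]
if and only if $\delta=1-\frac{1+\gamma}{2p}<-\frac{d+1}4$.
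\end{cor}

Since $\delta<0$, the theorems of \cite{Lin} do not apply. Our method resembles the one in that paper: a derivative is exchanged for a power of the weight, so that a term moves into the range of weights where the linear theory works. Our derivative is taken with respect to the boundary datum, and it is worth $a$ powers of $\rho$ (Theorem~\ref{thm:embedding}). This replaces the size $\rho^{-aq}$ of $f(u)$ by the size $\rho^{-a(q-1)}$ of $f'(u)$, and $a(q-1)<2$ is precisely $q<q_*$. Iterating the exchange gives the convergence in (iii). For (i) we show that the mean of the same derivative satisfies a closed differential inequality with a singular absorption term, which forces it to vanish.

Several ingredients have precedents. The combination of the comparison principle for the Malliavin derivative with the Gaussian Poincar\'e inequality was used by Castillo and Dunlap \cite{CD} for random \emph{initial} data at weak coupling, a problem studied earlier in \cite{GRZ}. Disappearance of an \emph{interior} white noise was proved by Hairer, Ryser and Weber \cite{HRW} for the two-dimensional Allen--Cahn equation. Our integral condition resembles the conditions for measure boundary data in \cite{GV,MV}, where the parabolic critical exponent is $\frac{d+3}{d+1}$.

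\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects kernel estimates and Gaussian inequalities. The exchange of a derivative for weight is proved in Section~\ref{sec:embedding}. Section~\ref{sec:main} contains the results on \eqref{eq:problem}.

\textbf{Notations and conventions.} All functions are real-valued. For $z=(t,x)$ and $z'=(t',x')$ we put $|z-z'|:=|t-t'|^{1/2}+|x-x'|$, $\rho=\rho(z):=\rho(x)$ and $\rho':=\rho(z')$. Points of $\Sigma$ are denoted by $\sigma$. We write $H:=L_2(\Sigma)$, $\langle\cdot,\cdot\rangle$ for the integral pairing on $\Sigma$, and $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. Implicit constants never depend on $\eps$ or on points of $Q$ and $\Sigma$, unless this is indicated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Green and Poisson Kernels}

The set $\Sigma$ carries the product of Lebesgue measure and surface measure (counting measure if $d=1$). For $z\in\overline Q$ and $r,\ell>0$,
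\begin{equation}\label{eq:measure}
\begin{split}
|\{\sigma\in\Sigma:|\sigma-z|\le r\}|&\lesssim r^{d+1},\\
|\{z'\in Q:|z'-z|\le r,\ \rho'<\ell\}|&\lesssim r^{d+1}\min\{r,\ell\}.
\end{split}
\end{equation}

Let $G(z,z')$ be the Dirichlet Green function of $\partial_t-\Delta$ and let $P(z,\sigma)$ be its inner normal derivative in the second variable. They are the kernels of $\cG$ and $\cP$. The Gaussian upper bounds for the Dirichlet heat kernel (see \cite[Section~4.6]{Dav} and \cite{Zha}) imply
\begin{equation}\label{eq:kernels}
0\le G(z,z')\lesssim\min\Big\{\frac1{|z-z'|^{d}},\frac{\rho\rho'}{|z-z'|^{d+2}}\Big\},\qquad 0\le P(z,\sigma)\lesssim\frac{\rho}{|z-\sigma|^{d+2}}.
\end{equation}
We have $\cP1\le1$. As $|z-\sigma|\ge\rho$, a summation over dyadic shells gives, for $A\ge1$,
\begin{equation}\label{eq:Pnorms}
\|P(z,\cdot)\|_{L_\infty}\lesssim\rho^{-2a},\qquad\|P(z,\cdot)\|_H\lesssim\rho^{-a},\qquad\int_{|\sigma-z|>A\rho}P(z,\sigma)\,d\sigma\lesssim\frac1A .
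\end{equation}
If $\varphi\eqsim\rho$ is the first Dirichlet eigenfunction and $\beta\in(1,2)$, then $-\Delta\varphi^{2-\beta}\gtrsim\rho^{-\beta}$ by Hopf's lemma. Hence
\begin{equation}\label{eq:Gpower}
\cG(\rho^{-\beta})\lesssim\rho^{2-\beta},\qquad\beta\in(1,2).
\end{equation}

\subsection{Bounded Potentials}

For a function $v$ on $Q$ put
\[
\cK v(z,\sigma):=\int_QG(z,z')v(z')P(z',\sigma)\,dz'.
\]
Let $\lambda\ge0$ and $V\in L_\infty(Q)$ with $V\ge-\lambda$. Let $G^V$ and $P^V$ be the Green and Poisson kernels of $\partial_t-\Delta+V$. By the Feynman--Kac formula,
\begin{equation}\label{eq:domination}
0\le G^V(z,\cdot)\le e^{\lambda t}G(z,\cdot),\qquad0\le P^V(z,\cdot)\le e^{\lambda t}P(z,\cdot).
\end{equation}
For a second such potential $\tilde V$, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
P^V(z,\cdot)-P^{\tilde V}(z,\cdot)=-\int_QG^V(z,z')(V-\tilde V)(z')P^{\tilde V}(z',\cdot)\,dz'.
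\end{equation}
In particular, $|P^V-P^{\tilde V}|\le e^{2\lambda T}\cK|V-\tilde V|$.

Let $X$ be the Brownian motion with generator $\Delta$ started at $x$, and let $\tau_\ell$ be its exit time from $\{\rho>\ell\}$. For $z=(t,x)$ with $\rho(z)>\ell$, let $\omega^z_\ell$ be the law of $(t-\tau_\ell,X_{\tau_\ell})$ on the event $\{\tau_\ell<t\}$. It is a measure of mass at most one on $J\times\{\rho=\ell\}$. If $w$ is a bounded solution of $(\partial_t-\Delta+V)w=0$ in $Q$ with zero initial value, then
\begin{equation}\label{eq:interior}
|w(z)|\le e^{\lambda T}\int|w|\,d\omega^z_\ell .
\end{equation}

\subsection{Gaussian Inequalities}

The white noise $\xi$ is an isonormal Gaussian process over $H$, and $\cP\xi(z):=\xi(P(z,\cdot))$. When speaking of its law, we identify $\xi$ with its sequence of coordinates in a fixed orthonormal basis. We write $D$ for the Malliavin derivative and $\D^{1,p}$ for its domain in $L_p(\Omega)$; see \cite{Nua}. The Gaussian Poincar\'e inequality \cite{Pis} states that
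\begin{equation}\label{eq:poincare}
\|Y-\E Y\|_p\le C\sqrt p\,\|DY\|_{L_p(\Omega;H)},\qquad Y\in\D^{1,p},\ p\in[2,\infty).
\end{equation}

We also need the following one-dimensional inequality.

\begin{lemma}\label{lem:1d}
Let $F\in C^1(\R)$ be odd, nondecreasing and convex on $[0,\infty)$. Let $\phi\in C^1(\R)$ be nondecreasing with bounded derivative, and let $N$ be a standard Gaussian variable. Then
\[
\E\big[F'(\phi(N))\phi'(N)\big]\ge F\big(\E\phi'(N)\big).
\]
\end{lemma}
\begin{proof}
Let $Y\ge0$ satisfy $\Prob(Y>s)=e^{-s^2/2}$ and put $c:=\sqrt{2/\pi}<1$. Then $\E\chi(N)=\frac c2\E\int_{-Y}^Y\chi(s)\,ds$ for all measurable $\chi\ge0$. In particular, $Z:=\frac12(\phi(Y)-\phi(-Y))\ge0$ satisfies $c\,\E Z=\E\phi'(N)$.

Since $F'$ is even and nondecreasing on $[0,\infty)$, its integral over an interval of given length is smallest when the interval is centred at $0$. So $F(\phi(Y))-F(\phi(-Y))\ge2F(Z)$. By Jensen's inequality, and by convexity with $F(0)=0$,
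\[
\E\big[F'(\phi(N))\phi'(N)\big]\ge c\,\E F(Z)\ge cF(\E Z)\ge F(c\,\E Z).\qedhere
\]
\end{proof}

\section{An Embedding Theorem}\label{sec:embedding}

For a nonincreasing $g:(0,\infty)\to[0,\infty)$ and $\ell\in(0,\infty]$ we put $g^\ell:=g\one_{(0,\ell)}$ and
\[
\Lambda_g(r):=\sum_{j\ge0}2^{-j(a+1)}\int_0^{2^jr}s\,g(s)\,ds.
\]
Observe that $\Lambda_{g^\ell}\lesssim\int_0^\ell sg(s)\,ds$. If $\int_0^\infty sg(s)\,ds<\infty$, then $\Lambda_g(r)\to0$ as $r\to0$. If $g(s)=s^{-\beta}$ with $\beta\in(0,2)$, then $\Lambda_g(r)\eqsim r^{2-\beta}$, because $a\ge1$.

\begin{thm}\label{thm:embedding}
Let $p\in[2,\infty)$, let $R$ be a bounded operator on $H$, and let $g$ be nonincreasing with $\int_0^\infty sg(s)\,ds<\infty$. Let $F,k,W$ be measurable random fields on $Q$, with $k$ taking values in $H$, such that $F(z)\in\D^{1,p}$ and
\[
\E F(z)=0,\quad DF(z)=Rk(z),\quad|k(z)|\le W(z)P(z,\cdot),\quad\|W(z)\|_p\le g(\rho)
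\]
for all $z\in Q$. Then $\cG F(z):=\lim_{\ell\downarrow0}\cG(\one_{\{\rho\ge\ell\}}F)(z)$ exists in $L_p(\Omega)$, and
\[
\|\cG(\one_{\{\rho<\ell\}}F)(z)\|_p\lesssim_p\|R\|\,\rho^{-a}\Lambda_{g^\ell}(\rho),\qquad\ell\in(0,\infty].
\]
\end{thm}

The field $F$ itself may be as large as $\rho^{-a}g(\rho)$. The hypothesis on $DF$ thus gains $a$ powers of $\rho$ over what absolute convergence would require. The proof rests on two lemmas. The first is a variant of the $3G$ inequality of potential theory \cite{CFZ}.

\begin{lemma}\label{lem:3G}
For nonincreasing $g\ge0$, $z\in Q$ and $\sigma\in\Sigma$,
\[
\cK[g(\rho)](z,\sigma)\lesssim\frac{\rho(z)}{|z-\sigma|^{d+2}}\int_0^{|z-\sigma|}sg(s)\,ds.
\]
\end{lemma}
\begin{proof}
Up to a null set, $g$ is a positive superposition of the functions $\one_{(0,\ell)}$. So we may take $g=\one_{(0,\ell)}$. Put $L:=|z-\sigma|$, and for $z'\in Q$ put $r:=\min\{|z-z'|,|z'-\sigma|\}$. The larger of these two distances is at least $(r+L)/3$. We claim that
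\begin{equation}\label{eq:3G}
G(z,z')P(z',\sigma)\lesssim\rho\,r^{-d}\min\{1,\rho'/r\}^2(r+L)^{-d-2}.
\end{equation}
If $r=|z'-\sigma|$, then $\rho'\le r$, and \eqref{eq:kernels} gives $G\lesssim\rho\rho'(r+L)^{-d-2}$ and $P\lesssim\rho'r^{-d-2}$. If $r=|z-z'|$, then $P\lesssim\rho'(r+L)^{-d-2}$. In that case we use $G\lesssim\rho\rho'r^{-d-2}$ when $\rho'\le2r$. When $\rho'>2r$ we use $G\lesssim r^{-d}$ and $\rho'\le2\rho$. This proves \eqref{eq:3G}.

Integrating \eqref{eq:3G} over $\{\rho'<\ell\}$ and using \eqref{eq:measure} on each dyadic shell, we get
\[
\cK\one_{\{\rho<\ell\}}(z,\sigma)\lesssim\rho\sum_{r\in2^{\mathbb Z}}\frac{\min\{r,\ell\}^3}{r\,(r+L)^{d+2}}\lesssim\rho\,\frac{\min\{\ell,L\}^2}{L^{d+2}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Knorm}
Let $p\in[2,\infty)$, let $W$ be a measurable random field on $Q$ and put $v(z'):=\|W(z')\|_p$. Then
\[
\|\cK|W|(z,\cdot)\|_{L_p(\Omega;H)}\le\|\cK v(z,\cdot)\|_H .
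\]
If $v\le g(\rho)$ with $g$ nonincreasing, then $\|\cK v(z,\cdot)\|_H\lesssim\rho^{-a}\Lambda_g(\rho)$.
\end{lemma}
\begin{proof}
The first bound follows from Minkowski's inequality, applied twice. By \eqref{eq:measure}, the function $\rho|z-\cdot|^{-d-2}$ restricted to the shell $2^{j-1}\rho<|z-\sigma|\le2^j\rho$ has $H$-norm $\lesssim2^{-j(a+1)}\rho^{-a}$. Now use Lemma~\ref{lem:3G} and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $0<\ell'<\ell$. By \eqref{eq:Pnorms} and \eqref{eq:poincare}, $F$ is bounded in $\D^{1,p}$ on $\{\rho\ge\ell'\}$. As $G(z,\cdot)$ is integrable and $D$ is closed, $Y:=\cG(\one_{\{\ell'\le\rho<\ell\}}F)(z)$ is a centred element of $\D^{1,p}$ with $DY=R\tilde k$, where
\[
|\tilde k|=\Big|\int_{\{\ell'\le\rho'<\ell\}}G(z,z')k(z')\,dz'\Big|\le\cK(\one_{\{\rho<\ell\}}W)(z,\cdot).
\]
So \eqref{eq:poincare} and Lemma~\ref{lem:Knorm} give $\|Y\|_p\lesssim_p\|R\|\rho^{-a}\Lambda_{g^\ell}(\rho)$, uniformly in $\ell'$. The right-hand side tends to $0$ with $\ell$. Hence the limit exists, and the estimate follows as $\ell'\to0$.
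\end{proof}

\section{The Semilinear Problem}\label{sec:main}

\subsection{Assumptions on the Nonlinearity and the Regularization}\label{subsec:assump}

Our standing condition on the nonlinearity is:
\begin{itemize}
\item[(F)] $f\in C^1(\R)$ is odd, and convex on $[0,\infty)$.
\end{itemize}
We put $\lambda:=\max\{0,-f'(0)\}$ and $f_\lambda(r):=f(r)+\lambda r$. Then $f'\ge-\lambda$, and $f_\lambda$ satisfies the hypotheses on $F$ in Lemma~\ref{lem:1d}. The decisive quantity is
\[
I(f):=\int_1^\infty\frac{f(r)}{r^{1+q_*}}\,dr\in(-\infty,\infty].
\]
It is finite if and only if $I(f_\lambda)$ is finite. For the convergence of the whole family we also use:
\begin{itemize}
\item[(H)] For some $q\in(1,q_*)$, with $\vartheta:=\min\{1,q-1\}$,
\[
|f'(r)-f'(s)|\lesssim(1+|r|+|s|)^{q-1-\vartheta}|r-s|^\vartheta,\qquad r,s\in\R.
\]
\end{itemize}

A \emph{regularization} is a family of integral operators $R_\eps$, $\eps\in(0,1]$, on $\Sigma$ with bounded measurable kernels $r_\eps\ge0$ such that:
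\begin{itemize}
\item[(R1)] $r_\eps(\sigma,\sigma')=0$ for $|\sigma-\sigma'|>\eps$, and $R_\eps1\le M$ and $R_\eps^*1\le M$ for some constant $M$.
\item[(R2)] $R_\eps^*\to\mathrm{id}$ strongly on $H$ as $\eps\to0$.
\item[(R3)] For every orthonormal basis $(e_j)$ of $H$, the series $\xi_\eps:=\sum_j\xi(e_j)R_\eps e_j$ converges almost surely in $L_\infty(\Sigma)$.
\end{itemize}
By Schur's test, $R_\eps$ has norm at most $M$ on $H$.

\begin{ex}
\begin{enumerate}[(a)]
\item The function $f(r)=|r|^{q-1}r-\lambda r$ with $q>1$ satisfies (F). It satisfies $I(f)<\infty$ if and only if $q<q_*$, and in that case (H) holds.
\item If $f$ satisfies (F) and $f(r)\eqsim r^{q_*}(\log r)^{-\mu}$ for large $r$, then $I(f)<\infty$ if and only if $\mu>1$.
\item Averaging over the cells of a finite partition of $\Sigma$ into sets of diameter at most $\eps$ is a regularization. So is the usual parabolic mollification with a smooth nonnegative bump, for which (R3) is the It\^o--Nisio theorem.
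\end{enumerate}
\end{ex}

\subsection{The Regularized Problem}

For $b\in L_\infty(\Sigma)$ and $u_0\in L_\infty(\dom)$, let $U(b,u_0)$ be the unique bounded solution of $u=e^{t\Delta}u_0+\cP b-\cG f(u)$. It exists on all of $J$ by the maximum principle, as $f'\ge-\lambda$. The difference of two solutions $u,\tilde u$ solves the linear equation with the bounded potential
\[
\int_0^1f'(su+(1-s)\tilde u)\,ds\ge-\lambda.
\]
This has three consequences. First, \eqref{eq:interior} applies to $u-\tilde u$ if the initial values agree. Second,
\begin{equation}\label{eq:initial}
|U(b,u_0)-U(b,0)|\le e^{\lambda T}e^{t\Delta}|u_0|.
\end{equation}
Third, $b\mapsto U(b,0)(z)$ is of class $C^1$ on $L_\infty(\Sigma)$, with derivative $P^V(z,\cdot)$ where $V=f'(U(b,0))$. This derivative is bounded in $H$ by \eqref{eq:Pnorms} and \eqref{eq:domination}. It is continuous in $H$ by \eqref{eq:duhamel} and Lemma~\ref{lem:Knorm}.

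We put
\[
u_\eps:=U(\xi_\eps,u_0),\qquad u_\eps^0:=U(\xi_\eps,0),\qquad V_\eps:=f'(u^0_\eps).
\]

\begin{lemma}\label{lem:basic}
For all $z\in Q$ and $p\in[2,\infty)$, $u^0_\eps(z)$ is an odd function of $\xi$, belongs to $\D^{1,p}$, and
\begin{equation}\label{eq:Du}
Du^0_\eps(z)=R_\eps^*P^{V_\eps}(z,\cdot).
\end{equation}
Moreover,
\begin{equation}\label{eq:subgauss}
\|u^0_\eps(z)\|_p+\|u_\eps(z)\|_p\le C\sqrt p\,\rho^{-a},
\end{equation}
with $C$ independent of $p$, $\eps$ and $z$.
\end{lemma}
\begin{proof}
Oddness follows from $U(-b,0)=-U(b,0)$. For the partial sums in (R3), the chain rule gives \eqref{eq:Du} up to the projection onto the span of $e_1,\dots,e_n$. These derivatives are bounded in $H$ by $C\rho^{-a}$. So \eqref{eq:poincare} gives the bound \eqref{eq:subgauss} for the corresponding solutions. Now let $n\to\infty$ and use that $D$ is closed. The bound for $u_\eps$ follows from \eqref{eq:initial}, as $\rho^{-a}\gtrsim1$.
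\end{proof}

The next lemma reduces convergence questions to the case $u_0=0$.

\begin{lemma}\label{lem:initial}
Let $b_n,\tilde b_n$ be random elements of $L_\infty(\Sigma)$ and put $w_n^0:=U(b_n,0)-U(\tilde b_n,0)$. Suppose that $\sup_n\|w^0_n(z)\|_1\lesssim\rho^{-a}$ and $\|w_n^0(z)\|_1\to0$ for all $z\in Q$. Then $w_n:=U(b_n,u_0)-U(\tilde b_n,u_0)$ satisfies $\|w_n(z)\|_1\to0$ for all $z\in Q$.
\end{lemma}
\begin{proof}
By \eqref{eq:initial}, $|w_n|\le|w_n^0|+Ce^{t\Delta}1$. By \eqref{eq:interior}, dominated convergence and the strong Markov property,
\[
\limsup_n\|w_n(z)\|_1\lesssim\int e^{t'\Delta}1(x')\,d\omega_\ell^z(t',x')=\Prob(\tau_\ell<t<\tau_0).
\]
The right-hand side tends to $0$ as $\ell\to0$.
\end{proof}

\subsection{The Limit $\eps\to0$}

\begin{thm}\label{thm:main}
Let $f$ satisfy \textup{(F)}, let $(R_\eps)$ be a regularization, and let $u_0\in L_\infty(\dom)$ and $p\in[1,\infty)$.
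\begin{enumerate}[(i)]
\item If $I(f)=\infty$, then $u_\eps(z)\to U(0,u_0)(z)$ in $L_p(\Omega)$ for all $z\in Q$.
\item If $I(f)<\infty$, then the laws of $(u_\eps,\xi)$ are tight on $C(Q)\times\R^\N$. Every limit point $(u,\xi)$ as $\eps\to0$ is a mild solution of \eqref{eq:problem}, solves the equation classically in $Q$, and satisfies
\begin{equation}\label{eq:asymptotics}
\sup_{t\in J}\|u(t,x)-\cP\xi(t,x)\|_p=o(\rho(x)^{-a})\qquad\text{as }\rho(x)\to0.
\end{equation}
\item If $d\le3$ and \textup{(H)} holds, then $u_\eps(z)\to u(z)$ in $L_p(\Omega)$ for all $z\in Q$. Here $u$ is an adapted mild solution that does not depend on the regularization.
\end{enumerate}
In cases \textup{(i)} and \textup{(iii)} the convergence also holds in $L_p(\Omega\times J;L_p(\dom,w_\gamma))$ for every $\gamma>ap-1$.
\end{thm}

\begin{remark}
The uniqueness in (iii) is that of the limit of regularizations. We make no claim about uniqueness among all fields satisfying \eqref{eq:mild}.
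\end{remark}

The last assertion of the theorem follows from \eqref{eq:subgauss} by dominated convergence. By the same bound, it suffices to prove the convergence in (i) and (iii) for $p=1$.

For (i) we study the response of the solution to a constant shift of the noise. Put
\[
h_\eps(z):=\langle P^{V_\eps}(z,\cdot),R_\eps1\rangle,\qquad\Theta_\eps(z):=e^{-\lambda t}\,\E h_\eps(z).
\]
By \eqref{eq:domination}, $0\le\Theta_\eps\le M\cP1\le M$. The function $\Theta_\eps$ is continuous on $[0,T)\times\dom$ and vanishes at $t=0$. It controls the solution. Indeed, $R_\eps^*P^{V_\eps}(z,\cdot)$ is nonnegative, is bounded by $C\rho^{-2a}$, and has integral $h_\eps(z)$. So \eqref{eq:poincare} and \eqref{eq:Du} give
\begin{equation}\label{eq:variance}
\|u^0_\eps(z)\|_2^2\lesssim\rho^{-2a}\,\Theta_\eps(z).
\end{equation}

\begin{lemma}\label{lem:absorption}
There is a constant $B$ such that, for all $\eps$ and all $\theta\in(0,1]$,
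\[
(\partial_t-\Delta)\Theta_\eps\le-g_\theta(\rho)\qquad\text{on the open set }\{\rho>\eps,\ \Theta_\eps>\theta\}
\]
in the sense of distributions, where
\[
g_\theta(r):=e^{-\lambda T}B(r/\theta)^a\,f_\lambda\Big(\frac{\theta}{2B(r/\theta)^a}\Big).
\]
The function $g_\theta$ is nonnegative and nonincreasing.
\end{lemma}
\begin{proof}
The function $s\mapsto sf_\lambda(c/s)$ is nonincreasing for $c>0$ by convexity, which gives the last statement. We have $(\partial_t-\Delta+V_\eps)h_\eps=0$ and $V_\eps+\lambda=f'_\lambda(u^0_\eps)\ge0$. Testing against nonnegative functions and applying Tonelli's theorem, we obtain
\begin{equation}\label{eq:Theta}
(\partial_t-\Delta)\Theta_\eps=-e^{-\lambda t}\,\E[f_\lambda'(u^0_\eps)h_\eps].
\end{equation}

Fix $z$ with $\rho>\eps$ and $\Theta_\eps(z)>\theta$. For $A\ge2$, let $\psi$ be the indicator function of $\{\sigma\in\Sigma:|\sigma-z|\le A\rho\}$, and put
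\[
k:=\langle P^{V_\eps}(z,\cdot),R_\eps\psi\rangle\in[0,h_\eps(z)].
\]
By (R1), $R_\eps(1-\psi)$ vanishes where $|\sigma-z|\le A\rho/2$. Hence $h_\eps(z)-k\le C_0/A$ by \eqref{eq:Pnorms} and \eqref{eq:domination}, where we may assume $C_0\ge1$. Choose $A:=2C_0/\theta$. Then $\E k\ge\theta/2$, and $\|\psi\|_H\le B(\rho/\theta)^a$ by \eqref{eq:measure}.

Let $e_1:=\psi/\|\psi\|_H$ and $N:=\xi(e_1)$. By (R3), $\xi_\eps=NR_\eps e_1+\xi'$ with $\xi'$ bounded and independent of $N$. For fixed $\xi'$, the function
\[
\phi(s):=U(sR_\eps e_1+\xi',0)(z)
\]
is of class $C^1$ with bounded derivative. It is nondecreasing because $R_\eps e_1\ge0$. Moreover, $\phi(N)=u^0_\eps(z)$ and $\phi'(N)=k/\|\psi\|_H$. We apply Lemma~\ref{lem:1d} conditionally on $\xi'$, and then Jensen's inequality in $\xi'$:
\[
\E[f_\lambda'(u^0_\eps(z))h_\eps(z)]\ge\E[f_\lambda'(u^0_\eps(z))k]\ge\|\psi\|_H\,f_\lambda\Big(\frac{\E k}{\|\psi\|_H}\Big)\ge e^{\lambda T}g_\theta(\rho).
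\]
Together with \eqref{eq:Theta} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Choose $r_0>0$ such that $\rho$ is smooth with $|\Delta\rho|\le1/r_0$ on $\{\rho\le r_0\}$. Let $r_1\in(0,r_0]$ and $\theta\in(0,1]$. We claim that
\begin{equation}\label{eq:criterion}
\int_{2\eps}^{r_1}s\,g_\theta(s)\,ds\ge4M\quad\Longrightarrow\quad\Theta_\eps\le\theta\ \text{ on }\{\rho\ge r_1\}.
\end{equation}
Consider the barrier
\[
\Psi(r):=\theta+\frac12\int_{\min\{r,r_1\}}^{r_1}(s-r)g_\theta(s)\,ds.
\]
Then $\Psi(\rho)\in C^{1,1}_{\mathrm{loc}}(\dom)$, and $\Psi(\rho)=\theta$ where $\rho\ge r_1$. Where $\rho<r_1$, the monotonicity of $g_\theta$ gives
\[
\Delta\Psi(\rho)=\frac12g_\theta(\rho)-\frac{\Delta\rho}2\int_\rho^{r_1}g_\theta(s)\,ds\le g_\theta(\rho).
\]
By Lemma~\ref{lem:absorption}, $\Theta_\eps-\Psi(\rho)$ is therefore a continuous subsolution of the heat equation on the part of $\{\rho>\eps\}$ where it is positive. The hypothesis in \eqref{eq:criterion} implies $\Psi(\eps)\ge M$. So $\Theta_\eps-\Psi(\rho)\le0$ on $\{\rho=\eps\}$ and at $t=0$. The maximum principle gives $\Theta_\eps\le\Psi(\rho)$ on $\{\rho\ge\eps\}$, which proves \eqref{eq:criterion}.

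The substitution $r=cs^{-a}$ transforms $\int_0s\,g_\theta(s)\,ds$ into a positive multiple of $\int^\infty f_\lambda(r)r^{-2-2/a}\,dr$. Since $2+\frac2a=1+q_*$, this integral diverges when $I(f)=\infty$. So for every $\theta$ and $r_1$ the hypothesis in \eqref{eq:criterion} holds for small $\eps$. Thus $\Theta_\eps(z)\to0$ for every $z$, and $u^0_\eps(z)\to0$ in $L_2(\Omega)$ by \eqref{eq:variance}. Lemma~\ref{lem:initial} with $b_n=\xi_{\eps_n}$ and $\tilde b_n=0$ completes the proof.
\end{proof}

\begin{remark}
The proof is quantitative. For $f(r)=|r|^{q-1}r-\lambda r$ with $\lambda\ge0$ we have $g_\theta(r)\eqsim\theta^{q+a(q-1)}r^{-a(q-1)}$. With $r_1=\min\{\rho,r_0\}$ and $\eps\le r_1/4$, \eqref{eq:variance} and \eqref{eq:criterion} yield
\[
\rho^a\|u^0_\eps(z)\|_2\lesssim\begin{cases}(\log(r_1/\eps))^{-\frac1{2q+4}},&q=q_*,\\[2pt]\eps^{\frac{a(q-1)-2}{2q+2a(q-1)}},&q>q_*.\end{cases}
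\]
We do not claim that these exponents are optimal.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We may assume $p\ge2$.

\emph{Step 1: The size of the potential.} Monotonicity of $f_\lambda$ and $I(f)<\infty$ imply $|f(r)|\lesssim1+|r|^{q_*}$. As $aq_*=a+2$, \eqref{eq:subgauss} gives
\begin{equation}\label{eq:fbound}
\|f(u_\eps(z))\|_p\lesssim_p\rho^{-a-2}.
\end{equation}
Convexity gives $f_\lambda'(r)\le f_\lambda(2r)/r$ for $r>0$. So $f'$ has polynomial growth, and $\int_0^Lsf'_\lambda(s^{-a})\,ds<\infty$ for all $L<\infty$.

Put $Z:=|u_\eps|+|u_\eps^0|$ and $W_\eps:=\lambda+f_\lambda'(Z)$, so that $|f'|\le W_\eps$ on $[-Z,Z]$. By \eqref{eq:subgauss}, $\Prob(Z(z)>s\rho^{-a})\lesssim e^{-cs^2}$. Hence $\|W_\eps(z)\|_p\le g_p(\rho)$, where, for suitable $C_p,c_p>0$,
\[
g_p(r):=C_p\one_{\{r\le\operatorname{diam}\dom\}}\Big(1+\sum_{n\ge0}e^{-c_p4^n}f_\lambda'(2^nr^{-a})\Big).
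\]
This function is nonincreasing. By scaling, $\int_0^Lrf_\lambda'(2^nr^{-a})\,dr\lesssim_L2^{2n/a}$. Therefore $\int_0^\infty rg_p(r)\,dr<\infty$.

\emph{Step 2: The boundary layer.} The field $F:=f(u^0_\eps)$ is odd in $\xi$, hence centred. By \eqref{eq:Du}, $DF(z)=R_\eps^*[V_\eps(z)P^{V_\eps}(z,\cdot)]$. So Theorem~\ref{thm:embedding} applies with $W=e^{\lambda T}W_\eps$ and gives
\begin{equation}\label{eq:layer0}
\|\cG(\one_{\{\rho<\ell\}}f(u^0_\eps))(z)\|_p\lesssim_p\rho^{-a}\Lambda_{g_p^\ell}(\rho),\qquad\ell\in(0,\infty].
\end{equation}
By \eqref{eq:initial}, $|f(u_\eps)-f(u_\eps^0)|\lesssim W_\eps$. By \eqref{eq:kernels}, $\cG[g_p^\ell(\rho)](z)\lesssim_z\int_0^\ell rg_p(r)\,dr$ for small $\ell$. Consequently,
\begin{equation}\label{eq:layer}
\lim_{\ell\downarrow0}\,\sup_\eps\|\cG(\one_{\{\rho<\ell\}}f(u_\eps))(z)\|_p=0,\qquad z\in Q.
\end{equation}
Taking $\ell=\infty$ in \eqref{eq:layer0} and using \eqref{eq:initial} once more, we also get
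\begin{equation}\label{eq:close}
\|u_\eps(z)-\cP\xi_\eps(z)\|_p\lesssim_p1+\rho^{-a}\Lambda_{g_p}(\rho).
\end{equation}

\emph{Step 3: Passage to the limit.} By \eqref{eq:subgauss}, \eqref{eq:fbound} and the interior $L_p$-estimates for the heat equation with large $p$, a H\"older norm of $u_\eps$ on each compact subset of $Q$ is bounded in $L_p(\Omega)$. This gives tightness. A limit point $u$ solves the equation in the sense of distributions, hence classically by interior regularity.

By (R2), $\cP\xi_\eps(z)=\xi(R_\eps^*P(z,\cdot))\to\cP\xi(z)$ in $L_p(\Omega)$. Fix $z$ and $\ell$, and consider
\[
u_\eps(z)-e^{t\Delta}u_0(x)-\cP\xi(z)+\cG(\one_{\{\rho\ge\ell\}}f(u_\eps))(z).
\]
Uniformly in $\eps$, this is approximated in $L_p(\Omega)$ by continuous functions of $(u_\eps,\xi)$. Indeed, truncate the expansion of $\cP\xi(z)$ in the basis, restrict the last integral to a compact subset of $Q$, and use \eqref{eq:fbound}. So it converges in law to the same expression in $(u,\xi)$ along the chosen sequence. Fatou's lemma and \eqref{eq:layer} now give \eqref{eq:mild}. In the same way, \eqref{eq:close} gives \eqref{eq:asymptotics}.
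\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Put $\kappa:=2-a(q-1)>0$. By (H) and \eqref{eq:subgauss} we have $I(f)<\infty$ and $\|V_\eps(z)\|_p\lesssim_p\rho^{\kappa-2}$.

Take two regularizations, possibly equal, and two sequences $\eps_n,\tilde\eps_n\to0$. Write $R_n,b_n,v_n,V_n$ for $R_{\eps_n},\xi_{\eps_n},u^0_{\eps_n},V_{\eps_n}$, and use tildes for the second regularization. Put
\[
w_n:=v_n-\tilde v_n,\qquad m_p(z):=\limsup_n\|w_n(z)\|_p .
\]
We will show that $m_1=0$.

\emph{Step 1: The error from the regularization.} Let $S_n:=R_n^*-\tilde R_n^*$ and $p\ge2$. By \eqref{eq:duhamel} with $\tilde V=0$, split at $\rho'=\ell$, and by Lemma~\ref{lem:Knorm},
\begin{align*}
\|S_nP^{V_n}(z,\cdot)\|_{L_p(\Omega;H)}\lesssim{}&\|S_nP(z,\cdot)\|_H+\rho^{-a}\ell^\kappa\\
&+\ell^{\kappa-2}\int_{\{\rho'\ge\ell\}}G(z,z')\|S_nP(z',\cdot)\|_H\,dz'.
\end{align*}
The first and third terms tend to $0$ by (R2) and dominated convergence. As $\ell$ is arbitrary, the left-hand side tends to $0$.

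\emph{Step 2: Improvement of the weight.} Suppose that, for some $\alpha\in(0,a]$,
\begin{equation}\label{eq:alpha}
m_p\lesssim_p\rho^{-\alpha}\qquad\text{for all }p\in[2,\infty).
\end{equation}
This is true for $\alpha=a$. By (H) and H\"older's inequality,
\[
\limsup_n\|V_n-\tilde V_n\|_p\lesssim_p\rho^{-\beta},\qquad\beta:=a(q-1-\vartheta)+\vartheta\alpha\in(0,2).
\]
The variable $w_n(z)$ is centred, and by \eqref{eq:Du}
\[
Dw_n(z)=S_nP^{V_n}(z,\cdot)+\tilde R_n^*\big[P^{V_n}(z,\cdot)-P^{\tilde V_n}(z,\cdot)\big].
\]
We combine \eqref{eq:poincare}, Step 1, \eqref{eq:duhamel} and Lemma~\ref{lem:Knorm}. The reverse Fatou lemma applies because $\|V_n-\tilde V_n\|_p\lesssim\rho^{\kappa-2}$ and $\cK[\rho^{\kappa-2}](z,\cdot)\in H$. This gives
\[
m_p(z)\lesssim_p\|\cK[\rho^{-\beta}](z,\cdot)\|_H\lesssim\rho^{-\alpha'},\qquad\alpha':=a-2+\beta.
\]
If $q\ge2$, then $\alpha'=\alpha-\kappa$. If $q<2$, then $\alpha'=a-2+(q-1)\alpha\le(q-1)\alpha$, since $d\le3$ means $a\le2$. The function $\rho$ is bounded, so \eqref{eq:alpha} persists when $\alpha$ is increased. After finitely many steps we therefore have \eqref{eq:alpha} for some $\alpha\in(0,\kappa)$.

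\emph{Step 3: Conclusion.} For this $\alpha$,
\[
\limsup_n\|f(v_n)-f(\tilde v_n)\|_1\lesssim\rho^{\kappa-2-\alpha}\lesssim\rho^{-\beta_0}
\]
with some $\beta_0\in(1,2)$. Now consider the identity
\[
w_n=\cP(b_n-\tilde b_n)-\cG(f(v_n)-f(\tilde v_n)).
\]
The first term tends to $0$ in $L_2(\Omega)$ by (R2). In the second, the contribution of $\{\rho'<\ell\}$ is small uniformly in $n$ by \eqref{eq:layer0}. On $\{\rho'\ge\ell\}$ the reverse Fatou lemma applies. Letting $\ell\to0$ and using \eqref{eq:Gpower}, we get $m_1\lesssim\rho^{2-\beta_0}$. Then \eqref{eq:interior} gives
\[
m_1(z)\lesssim\int m_1\,d\omega^z_\ell\lesssim\ell^{2-\beta_0},\qquad0<\ell<\rho(z),
\]
and so $m_1=0$.

By Lemma~\ref{lem:initial}, $u_\eps(z)$ is Cauchy in $L_1(\Omega)$, and its limit $u(z)$ does not depend on the regularization. By the tightness in (ii), the convergence holds in probability in $C(Q)$, and $u$ is a mild solution. Finally, $u_\eps(t,\cdot)$ depends only on the noise up to time $t+\eps^2$. So $u$ is adapted to the augmented filtration of $\xi$.
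\end{proof}

\subsection{Smoothing in the Weighted Maximal Regularity Spaces}

For $p\in(1,\infty)$ and $\gamma>-1$, let $L_p(\dom,w_\gamma)$ and $W^2_p(\dom,w_\gamma)$ be the Lebesgue and Sobolev spaces for the measure $\rho^\gamma dx$, and put
\[
\M_{p,\gamma}:=W^1_p(J;L_p(\dom,w_\gamma))\cap L_p(J;W^2_p(\dom,w_\gamma)).
\]

\begin{cor}\label{cor:smoothing}
Let $f$ satisfy \textup{(F)} with $I(f)<\infty$, let $u_0=0$, and let $u$ be a limit point from Theorem~\ref{thm:main}\textup{(ii)}. Then $u\in L_p(\Omega;\M_{p,\gamma})$ if and only if $1-\frac{1+\gamma}{2p}<-\frac{d+1}4$. Under this condition and the hypotheses of Theorem~\ref{thm:main}\textup{(iii)}, $u_\eps\to u$ in $L_p(\Omega;\M_{p,\gamma})$.
\end{cor}
\begin{proof}
The condition is equivalent to $\gamma>\gamma_0:=(a+2)p-1$. Summing the interior $L_p$-estimates over a Whitney cover, as in \cite{Kry}, gives
\[
\|v\|_{\M_{p,\gamma}}\lesssim\|(\partial_t-\Delta)v\|_{L_p(J;L_p(\dom,w_\gamma))}+\|v\|_{L_p(J;L_p(\dom,w_{\gamma-2p}))}
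\]
for functions $v$ with zero initial value. If $\gamma>\gamma_0$, then \eqref{eq:subgauss} and \eqref{eq:fbound} show that $(u_\eps)$ is bounded in $L_p(\Omega;\M_{p,\gamma})$. This bound passes to $u$ by lower semicontinuity. Applying the same estimate to $u_\eps-u_{\tilde\eps}$, and using dominated convergence, gives the convergence statement.

Conversely, suppose that $u\in L_p(\Omega;\M_{p,\gamma})$ with $\gamma\le\gamma_0$. Then the same holds for $\gamma_0$. Since $\gamma_0>2p-1$, two applications of Hardy's inequality \cite[Section~8]{Kuf} give
\begin{equation}\label{eq:contra}
\int_Q\|u(z)\|_p^p\,\rho^{ap-1}\,dz<\infty.
\end{equation}
For $t>T/2$ and small $\rho$ we have $\cP1(z)\ge\frac12$. By \eqref{eq:Pnorms}, $P(z,\cdot)$ then has mass at least $\frac14$ on $\{|\sigma-z|\le A\rho\}$ for a fixed large $A$. So $\|P(z,\cdot)\|_H\gtrsim\rho^{-a}$ by \eqref{eq:measure} and the Cauchy--Schwarz inequality. As $\cP\xi(z)$ is Gaussian, \eqref{eq:asymptotics} yields $\|u(z)\|_p\gtrsim\rho^{-a}$ for $t>T/2$ and small $\rho$. This contradicts \eqref{eq:contra}.
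\end{proof}

\end{document}
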